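\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}_\lambda}

\title{Minimizing movements for singularly perturbed finite dimensional gradient flows: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scilla and Solombrino identified the limits of the minimizing movement scheme for a singularly perturbed gradient flow when the viscosity $\eps$ and the time step $\tau$ vanish together. They used separate arguments for $\eps/\tau\to+\infty$ and for $\eps/\tau\to\lambda\in(0,+\infty)$. We give one short, self-contained proof of both theorems under the original assumptions. The transition cost is compared with the dissipated energy on a single step of the scheme, and the comparisons are added up by covering an interval of the real line. The same argument yields compactness.
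\end{abstract}

\noindent
{\bf Keywords:} minimizing movement, singular perturbations, Balanced Viscosity solutions, transition cost, regulated functions

\section{Introduction}

We consider the time discretization of the gradient flow
\begin{equation}\label{flow}
\eps\dot u(t)=-\nabla_xF(t,u(t)),\qquad t\in[0,T],
\end{equation}
driven by a possibly nonconvex energy $F$ on a Euclidean space $X$. For $\eps=0$ the equation becomes $\nabla_xF(t,u(t))=0$, whose solutions may be forced to jump. Given $u^0\in X$ and a time step $\tau>0$, the minimizing movement scheme for \eqref{flow} is
\begin{equation}\label{scheme}
u^k\in\operatorname*{argmin}_{x\in X}\Bigl\{F(k\tau,x)+\frac{\eps}{2\tau}\|x-u^{k-1}\|^2\Bigr\},\qquad k=1,\dots,\lfloor T/\tau\rfloor .
\end{equation}
The problem is to describe its limits as $\eps,\tau\to0$ with $\eps/\tau\to\lambda\in(0,+\infty]$.

\smallskip\noindent
{\bf Motivation.} The energy controls the length of a discrete trajectory only with the weight $\|\nabla_xF\|$. It gives no direct bound on the length travelled near critical points, or on the number of returns to them. This obstructs both the proof of compactness and the computation of the energy lost in a jump. Our purpose is to remove the obstruction once, for both tasks and for all $\lambda$.

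\smallskip\noindent
{\bf Results in the literature.} The limit $\eps\to0$ in \eqref{flow} was studied by Zanini \cite{Z} under transversality conditions. Agostiniani and Rossi \cite{AR} treated energies with isolated critical points and introduced Balanced Viscosity solutions in this setting. For the scheme \eqref{scheme}, Scilla and Solombrino \cite[Theorems 5.11 and 5.17]{SS} proved that a subsequence converges at every time to a function $u$ with three properties:
\begin{enumerate}
\item[(1)] $u$ has one-sided limits $u_\pm(t)$;
\item[(2)] these are critical points of $F(t,\cdot)$, and satisfy a stronger stability condition if $\lambda<+\infty$;
\item[(3)] energy is dissipated only at jumps, and each jump dissipates exactly a transition cost. This is the cost $c_t$ of \cite{AR} if $\lambda=+\infty$. Otherwise it is a discrete cost $c^\lambda$, modelled on that of Minotti and Savar\'e \cite{MS}.
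\end{enumerate}
Their proof compares piecewise constant and piecewise affine interpolants, and then selects suitable portions of the trajectory three times: for compactness \cite[Theorem 4.1]{SS}, for the cost $c_t$ \cite[Proposition 5.9]{SS}, and for the cost $c^\lambda$ \cite[Theorem 5.16]{SS}. The last two selections are inductive. The one for $c_t$ also relies on the lower semicontinuity results of \cite[Theorem 2.4]{AR}.

We know of no other proof of these theorems. Among later works, Almi, Fornasier, Klemenc and Scagliotti \cite{AFKS} treat continuous and discrete costs in a common axiomatic framework. Their scheme is different, since the state relaxes to equilibrium before time advances. Agostiniani, Rossi and Savar\'e \cite{ARS} study the time-continuous problem in Hilbert spaces, allowing continua of critical points when the critical values form a null set.

\smallskip\noindent
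{\bf Description of the proof.} We keep track of the exact energy drop $d^k=F(k\tau,u^{k-1})-F(k\tau,u^k)$. Near a given time, a single step obeys an alternative (Lemma~\ref{onestep}). Either both of its endpoints are close to the same stable point, or its length is $O(d^k)$ and its transition cost is at most $(1+o(1))d^k$.

To add up the steps, we map the trajectory to the real line by taking the cost from its starting point. The images of the steps cover an interval whose length is the cost to be estimated. All steps of the first kind, however many they are, fall into a fixed number of short intervals (Lemma~\ref{cover}). Hence the cost between two points of the trajectory is at most the dissipation between them, up to a small error. With the Euclidean distance in place of the cost, the same argument gives compactness. We thus need no affine interpolants, no selection of portions of the trajectory, and no semicontinuity theorem for sequences of transitions. The two regimes are distinguished only in the elementary Lemmas~\ref{cost} and~\ref{onestep}.

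Several ingredients are borrowed. Projection by a distance function is the classical way to prove that the length of a connected set is at least its diameter (see \cite[Section 4.4]{AT}); here it replaces the removal of loops in \cite{SS}. The extraction of a subsequence is a standard Helly-type argument (compare \cite{Fr,AR}). The easy inequality in Lemma~\ref{cost}(ii) and the use of \eqref{exact} are in \cite{SS}. So is the argument of Proposition~\ref{atomic}, which is adapted there from \cite{MS}. All of these are proved below. Beyond elementary analysis we use only Helly's theorem: a uniformly bounded sequence of nondecreasing functions on $[0,T]$ has a pointwise convergent subsequence.

\smallskip\noindent
{\bf Plan of the paper.} Section~\ref{prelim} contains the assumptions and the costs. Section~\ref{mm} proves the main estimate, Proposition~\ref{key}. Compactness and stability follow in Section~\ref{comp}. The energy balance and the full statement, Theorem~\ref{main}, are in Section~\ref{bal}.

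\section{Preliminaries and assumptions on the energy}\label{prelim}

Let $X$ be a finite dimensional Euclidean space and $B_M=\{x\in X:\|x\|\le M\}$. A function $u$ on $[0,T]$ is \emph{regulated} if it has a right limit $u_+(t)$ at each $t<T$ and a left limit $u_-(t)$ at each $t>0$. As in \cite{AR}, we put $u_-(0):=u(0)$ and $u_+(T):=u(T)$; other conventions are covered by Remark~\ref{ends}. The \emph{jump set} of $u$ is $J:=\{t:u_-(t)\ne u_+(t)\}$.

\subsection{Assumptions on the energy}

The hypotheses are those of \cite{SS}.
\begin{enumerate}
\item[{\bf(F0)}] $F\in C^1([0,T]\times X)$.
\item[{\bf(F1)}] The function $x\mapsto\sup_t|F(t,x)|$ has bounded sublevels.
\item[{\bf(F2)}] $|\partial_tF|\le C_1(F+C_2)$ for some $C_1,C_2>0$. In particular, $F\ge-C_2$.
\item[{\bf(F3)}] For every $t$, each point of $\cC(t):=\{x:\nabla_xF(t,x)=0\}$ is isolated in $\cC(t)$.
\item[{\bf(F4)}] For every $t$ and every $x\in\cC(t)$,
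$\displaystyle\liminf_{y\to x}\frac{F(t,y)-F(t,x)}{\|\nabla_xF(t,y)\|}\ge0$.
\item[{\bf(F5)}] $\nabla_xF(t,x)$ is Lipschitz in $t$, locally uniformly in $x$.
\end{enumerate}
We assume {\bf(F0)--(F3)} throughout. Conditions {\bf(F4)--(F5)} enter only through Proposition~\ref{atomic}, where {\bf(F4)} is used in the form
\begin{equation}\label{F4}
F(t,x)-F(t,y)\le o(1)\,\|\nabla_xF(t,y)\|\qquad\text{as }y\to x\in\cC(t).
\end{equation}

\subsection{Stable points and transition costs}

Fix $\lambda\in(0,+\infty]$. We define a set $\cS(t)$ of \emph{stable points} and a \emph{cost} $\rho_t$.

If $\lambda=+\infty$, let $\cS(t):=\cC(t)$ and
\begin{equation}\label{ct}
\rho_t(x,y):=c_t(x,y):=\inf_\theta\int_0^1\|\nabla_xF(t,\theta(s))\|\,\|\dot\theta(s)\|\,ds,
\end{equation}
where $\theta$ ranges over the absolutely continuous curves from $x$ to $y$.

If $\lambda<+\infty$, consider the residual stability function
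\[
\cR(t,x):=F(t,x)-\min_{v\in X}\Bigl\{F(t,v)+\frac\lambda2\|v-x\|^2\Bigr\}\ge0 .
\]
It is locally Lipschitz in $x$, because the minimum equals $\frac\lambda2\|x\|^2$ plus a finite concave function of $x$. Let $\cS(t):=\{x:\cR(t,x)=0\}$. Thus $x$ is stable if and only if
\begin{equation}\label{stable}
F(t,x)\le F(t,v)+\frac\lambda2\|v-x\|^2\qquad\text{for all }v\in X.
\end{equation}
Let
\begin{equation}\label{rho}
\rho_t(x,y):=\inf\sum_{i=0}^{N-1}\Bigl(\frac\lambda2\|w^{i+1}-w^i\|^2+\cR(t,w^i)\Bigr),
\end{equation}
where the infimum is over all finite chains $x=w^0,\dots,w^N=y$ with $N\ge0$. The cost $c^\lambda$ of \cite{SS} is obtained by adding $\cR(t,w^N)$ to the sum, which makes it symmetric. So, for $x\ne y$,
\begin{equation}\label{clambda}
c^\lambda(t,y,x)=c^\lambda(t,x,y)=\rho_t(x,y)+\cR(t,y),
\end{equation}
and the two costs agree when $y$ is stable.

In both regimes $\cS(t)\subset\cC(t)$, and the graph $\{(t,x):x\in\cS(t)\}$ is closed. Testing with the segment $[x,y]$, or with the chain $(x,y)$, gives
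\begin{equation}\label{upper}
\rho_t(x,y)\le
\begin{cases}
\|x-y\|\,\max_{z\in[x,y]}\|\nabla_xF(t,z)\|&\text{if }\lambda=+\infty,\\[2pt]
\frac\lambda2\|x-y\|^2+\cR(t,x)&\text{if }\lambda<+\infty.
\end{cases}
\end{equation}

\begin{lem}\label{cost}
For every $t\in[0,T]$ and $x,y,z\in X$:
\begin{enumerate}
\item[\rm(i)] $\rho_t(x,x)=0$ and $\rho_t(x,z)\le\rho_t(x,y)+\rho_t(y,z)$;
\item[\rm(ii)] $F(t,x)-F(t,y)\le\rho_t(x,y)$;
\item[\rm(iii)] $\rho_t$ is continuous at $(x,y)$ if $x\ne y$, or if $x=y\in\cS(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use trivial curves or chains, and concatenation. For (ii), use the chain rule if $\lambda=+\infty$. If $\lambda<+\infty$, the $i$-th term of \eqref{rho} is at least $F(t,w^i)-F(t,w^{i+1})$, by the definition of $\cR$.

In (iii), the case $x=y\in\cS(t)$ follows from \eqref{upper}. If $\lambda=+\infty$, then $\rho_t$ is locally Lipschitz by (i) and \eqref{upper}. If $\lambda<+\infty$, fix $N\ge1$ and $w^1,\dots,w^{N-1}$, and omit $\cR(t,w^0)$ from the sum in \eqref{rho}. By Minkowski's inequality, the square root of what remains is $\sqrt{\lambda/2}$-Lipschitz in each of $w^0$ and $w^N$. The infimum of these functions has the same property, and it equals $(\rho_t(x,y)-\cR(t,x))^{1/2}$ for $x\neq y$.
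\end{proof}

\section{The minimizing movement scheme}\label{mm}

Fix $u^0\in X$ and $(\eps_j,\tau_j)\to0$ with $\lambda_j:=\eps_j/\tau_j\to\lambda$. Put $t_j^k:=k\tau_j$ and $m_j:=\lfloor T/\tau_j\rfloor$. Let $(u_j^k)_{k=0}^{m_j}$ be any solution of \eqref{scheme} with these parameters and $u_j^0=u^0$. Solutions exist because $F$ is continuous and bounded below. For $t\in[0,T]$ set
\[
k_j(t):=\min\{\lceil t/\tau_j\rceil,m_j\},\qquad \hat t_j:=k_j(t)\tau_j,\qquad u_j(t):=u_j^{k_j(t)}.
\]
Then $|\hat t_j-t|\le\tau_j$, and $u_j$ is the piecewise constant interpolant denoted by $\tilde u_{\eps_j,\tau_j}$ in \cite{SS}. For $1\le k\le m_j$ we call $(t_j^k,u_j^{k-1},u_j^k)$ a \emph{step of level $j$}. Its \emph{dissipation}, and the total dissipation up to time $t$, are
\[
d_j^k:=F(t_j^k,u_j^{k-1})-F(t_j^k,u_j^k),\qquad D_j(t):=\sum_{k=1}^{k_j(t)}d_j^k .
\]
Let $(t,x,y)$ be a step of level $j$ with dissipation $d$. The Euler--Lagrange equation of \eqref{scheme} and comparison with the competitor $x$ give
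\begin{gather}
\lambda_j(x-y)=\nabla_xF(t,y),\label{EL}\\
d\ge\frac{\lambda_j}2\|x-y\|^2=\frac12\|\nabla_xF(t,y)\|\,\|x-y\|=\frac1{2\lambda_j}\|\nabla_xF(t,y)\|^2.\label{drop}
\end{gather}
In particular $D_j$ is nondecreasing. Summing the increments of $F(t_j^k,u_j^k)$ over $k$, we obtain
\begin{equation}\label{discrete}
F(\hat t_j,u_j(t))+D_j(t)=F(0,u^0)+\int_0^{\hat t_j}\partial_rF\bigl(r,u_j^{k_j(r)-1}\bigr)\,dr .
\end{equation}

\begin{prop}[A priori bounds]\label{bounds}
All the points $u_j^k$ lie in one ball $B_M$, and $\sup_jD_j(T)<+\infty$.
\end{prop}

\begin{proof}
By {\bf(F2)} and Gronwall's lemma, $F(t,x)+C_2\le e^{C_1|t-s|}(F(s,x)+C_2)$. Since $d_j^k\ge0$, it follows that $F(t_j^k,u_j^k)+C_2\le e^{C_1t_j^k}(F(0,u^0)+C_2)$. Hence $\sup_t|F(t,u_j^k)|$ is bounded uniformly in $j$ and $k$. Now use {\bf(F1)}, and then \eqref{discrete}.
\end{proof}

The next lemma describes a single step.

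\begin{lem}\label{onestep}
Let $(t_n,x_n,y_n)$ be steps of levels $j_n\to\infty$, with dissipations $d_n$. Suppose that $t_n\to t$ and $y_n\to y$, and put $p:=\nabla_xF(t,y)$.
\begin{enumerate}
\item[\rm(i)] If $p=0$, then $x_n\to y$ and $y\in\cS(t)$.
\item[\rm(ii)] If $p\ne0$, then $d_n>0$ for large $n$, and
\[
\limsup_{n\to\infty}\frac{\|x_n-y_n\|}{d_n}\le\frac2{\|p\|},\qquad
\limsup_{n\to\infty}\frac{\rho_t(x_n,y_n)}{d_n}\le1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{EL}, $x_n\to x:=y+p/\lambda$, where $1/\infty=0$. If $\lambda<+\infty$, the minimality of $y_n$ passes to the limit. So $y$ minimizes $F(t,\cdot)+\frac\lambda2\|\cdot-x\|^2$, that is,
\begin{equation}\label{exact}
\frac\lambda2\|x-y\|^2+\cR(t,x)=F(t,x)-F(t,y).
\end{equation}
For $p=0$ we have $x=y$, and (i) follows in both regimes.

Let $p\ne0$. The positivity of $d_n$ and the first bound follow from \eqref{drop}. If $\lambda<+\infty$, then $d_n$ tends to the number in \eqref{exact}, which is positive since $x\neq y$. By \eqref{upper}, this number is at least $\limsup_n\rho_t(x_n,y_n)$. If $\lambda=+\infty$, the segments $[x_n,y_n]$ shrink to $y$, and $(x_n-y_n)/\|x_n-y_n\|\to p/\|p\|$ by \eqref{EL}. The mean value theorem and \eqref{upper} then give
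\[
\frac{d_n}{\|x_n-y_n\|}\to\|p\|,\qquad\limsup_{n\to\infty}\frac{\rho_t(x_n,y_n)}{\|x_n-y_n\|}\le\|p\|. \qedhere
\]
\end{proof}

We add up the steps by means of the following refinement of the triangle inequality.

\begin{lem}\label{cover}
Let $\rho:X\times X\to[0,+\infty)$, not necessarily symmetric, vanish on the diagonal and satisfy the triangle inequality. Let $U_1,\dots,U_\ell\subset X$, with $\rho\le\delta_i$ on $U_i\times U_i$ and $\delta_i\geq0$. Then, for any $x^0,\dots,x^m\in X$,
\[
\rho(x^0,x^m)\le\sum_{i=1}^\ell\delta_i+\sum_{k\in K}\rho(x^{k-1},x^k),
\]
where $K$ is the set of $k\in\{1,\dots,m\}$ such that no $U_i$ contains both $x^{k-1}$ and $x^k$.
\end{lem}

\begin{proof}
The function $\varphi:=\rho(x^0,\cdot)$ satisfies $\varphi(y)-\varphi(x)\le\rho(x,y)$. Hence $\varphi(U_i)$ lies in an interval $A_i$ of length $\delta_i$. Likewise the possibly empty interval $E_k:=(\varphi(x^{k-1}),\varphi(x^k)]$ has length at most $\rho(x^{k-1},x^k)$. Since $\varphi(x^0)=0$, the $E_k$ cover $(0,\varphi(x^m)]$. If $k\notin K$, then $E_k$ lies in some $A_i$. Therefore
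\[
(0,\rho(x^0,x^m)]\subset\bigcup_{i=1}^\ell A_i\cup\bigcup_{k\in K}E_k,
\]
and we conclude by comparing lengths.
\end{proof}

\begin{prop}[Main estimate]\label{key}
Let $t\in[0,T]$ and $\delta>0$. There exist a neighborhood $I$ of $t$ in $[0,T]$ and constants $C,j_0$ such that, for all $j\ge j_0$ and all $r\le s$ in $I$,
\begin{align}
\|u_j(r)-u_j(s)\|&\le\delta+C\,\bigl(D_j(s)-D_j(r)\bigr),\label{key1}\\
\rho_t(u_j(r),u_j(s))&\le\delta+(1+\delta)\bigl(D_j(s)-D_j(r)\bigr).\label{key2}
\end{align}
\end{prop}

\begin{proof}
By {\bf(F3)}, the compact set $\cS(t)\cap B_M$ is finite. By Lemma~\ref{cost}(iii), we can cover it with open balls $U_1,\dots,U_\ell$ such that both $\|x-y\|$ and $\rho_t(x,y)$ are at most $\delta_i$ for $x,y\in U_i$, where $\sum_i\delta_i\le\delta$.

There is an integer $n\ge1$ with the following property. For every step $(t',x,y)$ of level $j\ge n$ with $|t'-t|\le1/n$, either $x$ and $y$ lie in the same $U_i$, or the dissipation $d$ satisfies
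\begin{equation}\label{good}
\|x-y\|\le n\,d\qquad\text{and}\qquad\rho_t(x,y)\le(1+\delta)\,d .
\end{equation}
Otherwise, choose a counterexample $(t_n,x_n,y_n)$ for each $n$, and pass to a subsequence with $y_n\to y\in B_M$. By Lemma~\ref{onestep}, for large $n$ the first alternative holds if $\nabla_xF(t,y)=0$, and the second holds if $\nabla_xF(t,y)\ne0$. This is a contradiction.

Let $C:=n$ and $I:=\{r\in[0,T]:|r-t|<\frac1{2n}\}$. Take $j_0\ge n$ such that $\tau_j\le\frac1{2n}$ for $j\ge j_0$. The property above then applies to all the steps of level $j$ with $k_j(r)<k\le k_j(s)$. Their dissipations are nonnegative and add up to $D_j(s)-D_j(r)$. Apply Lemma~\ref{cover} to the points $u_j^k$ with $k_j(r)\le k\le k_j(s)$, and use \eqref{good} for $k\in K$. The Euclidean distance gives \eqref{key1}, and the cost $\rho_t$ gives \eqref{key2}.
\end{proof}

\section{Compactness and stability}\label{comp}

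\begin{thm}\label{compact}
Along a subsequence, $u_j\to u$ and $D_j\to D$ at every point of $[0,T]$, where $D$ is nondecreasing and $D(0)=0$. Moreover:
\begin{enumerate}
\item[\rm(i)] $u$ is regulated, and it is continuous wherever $D$ is;
\item[\rm(ii)] $u_+(t)\in\cS(t)$ for $t<T$, and $u_-(t)\in\cS(t)$ for $t>0$;
\item[\rm(iii)] for every $t\in[0,T]$,
\begin{equation}\label{limit}
F(t,u(t))+D(t)=F(0,u^0)+\int_0^t\partial_rF(r,u(r))\,dr .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{bounds} and Helly's theorem, we may assume that $D_j\to D$ pointwise. Let $Q\subset[0,T]$ be a countable dense set containing the discontinuities of $D$. After a diagonal extraction, $u_j$ converges on $Q$. Given $t\notin Q$ and $\delta>0$, take $I$ and $C$ from Proposition~\ref{key}, and choose $q\in Q\cap I$ with $C|D(t)-D(q)|\le\delta$. By \eqref{key1}, $\limsup_j\|u_j(t)-u_j(q)\|\le2\delta$. Since $\delta$ is arbitrary, $(u_j(t))_j$ is a Cauchy sequence. Thus $u_j$ converges everywhere to a function $u$.

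For any $t\in[0,T]$ and $\delta>0$, estimate \eqref{key1} now gives
\[
\|u(r)-u(s)\|\le\delta+C\,\bigl(D(s)-D(r)\bigr)\qquad\text{for }r\le s\text{ in }I.
\]
The last term vanishes as $r,s\to t$ strictly from the same side. If $D$ is continuous at $t$, it vanishes as $r,s\to t$ in any way. The Cauchy criterion yields (i).

By \eqref{drop},
\[
\int_0^{m_j\tau_j}\|\nabla_xF(\hat r_j,u_j(r))\|^2\,dr=\tau_j\sum_{k=1}^{m_j}\|\nabla_xF(t_j^k,u_j^k)\|^2\le2\eps_jD_j(T)\to0 .
\]
By Fatou's lemma, $\nabla_xF(r,u(r))=0$ for almost every $r\in(0,T)$. For such $r$, Lemma~\ref{onestep}(i) applied to the steps with $k=k_j(r)$ gives
\[
u(r)\in\cS(r)\qquad\text{and}\qquad u_j^{k_j(r)-1}\to u(r).
\]
The first fact implies (ii), because the graph of $\cS$ is closed. The second implies (iii), by dominated convergence in \eqref{discrete}.
\end{proof}

\section{Energy balance}\label{bal}

Let $u$ and $D$ be as in Theorem~\ref{compact}. In view of \eqref{limit}, it remains to compute $D$. We begin with its jumps.

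\begin{prop}\label{jumps}
For every $t\in[0,T]$,
\[
D_+(t)-D_-(t)=F(t,u_-(t))-F(t,u_+(t))=\rho_t(u_-(t),u_+(t)).
\]
\end{prop}

\begin{proof}
The first equality follows from \eqref{limit}, and the second is trivial if $t\notin J$. Let $t\in J$ and $\delta>0$. In \eqref{key2} take $r<t<s$, except that $r=0$ if $t=0$ and $s=T$ if $t=T$. For $r,s$ close to $t$ we have $u(r)\ne u(s)$. Let $j\to\infty$ and then $r,s\to t$. By Lemma~\ref{cost}(iii),
\[
\rho_t(u_-(t),u_+(t))\le\delta+(1+\delta)\bigl(D_+(t)-D_-(t)\bigr).
\]
Now let $\delta\to0$. The opposite inequality is Lemma~\ref{cost}(ii).
\end{proof}

Together with Theorem~\ref{compact}(i), this shows that $J$ is the set of discontinuities of both $D$ and $u$. In particular, $J$ is at most countable.

\begin{prop}\label{atomic}
Assume also {\bf(F4)--(F5)}. Then, for every $t\in[0,T]$,
\[
G(t):=D_+(t)-\sum_{r\in J\cap[0,t]}\bigl(D_+(r)-D_-(r)\bigr)=0 .
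\]
\end{prop}

\begin{proof}
The function $G$ is the continuous part of the monotone function $D$. It is continuous and nondecreasing, and $G(0)=0$. Fix $t<T$ and, for $0<h<T-t$, put $x:=u_+(t)$ and $y_h:=u_+(t+h)$. By \eqref{limit},
\begin{align*}
G(t+h)-G(t)&\le D_+(t+h)-D_+(t)\\
&=F(t,x)-F(t,y_h)+\int_t^{t+h}\bigl[\partial_rF(r,u(r))-\partial_rF(r,y_h)\bigr]\,dr .
\end{align*}
As $h\searrow0$, both $y_h$ and $u(r)$, for $t<r\le t+h$, tend to $x$. So the integral is $o(h)$. Since $x\in\cC(t)$ and $y_h\in\cC(t+h)$, \eqref{F4} and {\bf(F5)} give
\[
F(t,x)-F(t,y_h)\le o(1)\,\|\nabla_xF(t,y_h)-\nabla_xF(t+h,y_h)\|=o(h).
\]
Thus $G$ has right derivative zero on $[0,T)$. For any $\eta>0$, the largest $t$ with $G(t)\le\eta t$ must therefore be $T$. Hence $G(T)=0$, and $G$ vanishes identically.
\end{proof}

We can now state the result. The case $\lambda=+\infty$ is \cite[Theorem 5.11]{SS}, and the case $\lambda<+\infty$ is \cite[Theorem 5.17]{SS}.

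\begin{thm}\label{main}
Assume {\bf(F0)--(F5)}. Let $u^0\in X$, and let $(\eps_j,\tau_j)\to0$ with $\eps_j/\tau_j\to\lambda\in(0,+\infty]$. Let $u_j$ be the piecewise constant interpolants of any corresponding solutions of \eqref{scheme}. Then a subsequence of $(u_j)$ converges at every $t\in[0,T]$ to a function $u$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $u$ is regulated.
\item[\rm(ii)] \emph{(Stability)} The limits $u_+(t)$, for $t\in[0,T)$, and $u_-(t)$, for $t\in(0,T]$, are critical points of $F(t,\cdot)$. If $\lambda<+\infty$, they satisfy \eqref{stable}.
\item[\rm(iii)] \emph{(Energy balance)} For all $0\le s\le t\le T$,
\begin{equation}\label{balance}
F(t,u_+(t))+\sum_{r\in J\cap[s,t]}\rho_r(u_-(r),u_+(r))=F(s,u_-(s))+\int_s^t\partial_rF(r,u(r))\,dr .
\end{equation}
If $\lambda=+\infty$, the summand is $c_r(u_-(r),u_+(r))$. If $\lambda<+\infty$, it is $c^\lambda(r,u_+(r),u_-(r))$ whenever $u_+(r)$ is stable, hence for every $r<T$.
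\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{compact} gives the convergence, (i) and (ii). By Propositions~\ref{jumps} and~\ref{atomic}, the sum in \eqref{balance} equals $D_+(t)-D_-(s)$. So \eqref{balance} follows by taking one-sided limits in \eqref{limit}. The summands are identified by \eqref{ct} and \eqref{clambda}.
\end{proof}

\begin{oss}[The endpoints]\label{ends}
The values $u_-(0)$ and $u_+(T)$ are conventions rather than limits. By Proposition~\ref{jumps}, \eqref{balance} remains true if an endpoint jump is discarded, by setting $u_+(T):=u_-(T)$ or $u_-(0):=u_+(0)$. After the first change, the identification with $c^\lambda$ has no exception. After both, stability holds on all of $[0,T]$, as it is written in \cite{SS}. No change is needed at an endpoint where $u$ is stable.

Some such proviso is necessary, since $u^0$ is arbitrary and $u(T)$ may also be unstable. For example, take $X=\R$, $T=1$, $F(t,x)=x^2(x-1)^2-\frac t2x^2$, $u^0=0$ and $\eps_j=\tau_j=1/j$. Then $u_j^k=0$ for $k<j$, and we may choose $u_j^j=1$, which is not a critical point of $F(1,\cdot)$.
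\end{oss}

\begin{oss}[Non-isolated critical points]
Assumption {\bf(F3)} served only to choose the balls $U_i$ in Proposition~\ref{key}. Suppose instead that every $\cC(t)$ has one-dimensional Hausdorff measure zero, as happens if it is countable. Then $\cS(t)\cap B_M$ is covered by finitely many open balls centered in it, whose radii $r_i\le1$ have arbitrarily small sum. For $\lambda<+\infty$, the function $\cR(t,\cdot)$ is locally Lipschitz and vanishes at the centers. In both regimes, \eqref{upper} therefore allows $\delta_i=Lr_i$, with $L$ independent of the cover. Hence Theorem~\ref{main} also holds under this weaker assumption, with {\bf(F4)} read as \eqref{F4}.
\end{oss}

\end{document}
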